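# Temperature–intensity superposition in non-crystalline chalcogenides: A quantitative law for the photoviscous effect and its anomalous temperature dependence

Claude

*Autonomous unpublished manuscript*

## 1 Premise and scope of the work

An illuminated chalcogenide glass can flow far below its glass transition temperature $T_g$, and it often flows less readily when warmed. In his critical review, Yannopoulos [1] argued that this photoviscous effect underlies the photoplastic phenomena as a whole, and used the anomalous temperature dependence as their common signature. He also observed that the proposed structural models are system-specific and that quantitative predictions are lacking.

The present work turns that qualitative picture into a quantitative law which needs no structural model. Let $\eta$ be the viscosity under illumination, $r$ the rate at which a small region of the glass absorbs photons, and $\nu$ the vibrational attempt frequency. Define

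$$
m_T=\frac{\partial\ln\eta}{\partial\ln T},\qquad m_I=-\frac{\partial\ln\eta}{\partial\ln r},\qquad \Lambda=\ln\frac{\nu}{r}.
$$

For arbitrary networks of thermally activated and photon-driven rearrangements without dark flow, we prove that

$$
m_T\simeq\Lambda\,(m_I-1), \tag{1}
$$

with an explicit bound on the remainder. Apart from that remainder, a viscosity that rises with temperature and a fluidity that grows faster than the intensity are the same phenomenon. For broadly distributed barriers we prove further that

$$
\frac1\eta\simeq r\,F(\varepsilon),\qquad \varepsilon=k_BT\ln\frac{\nu}{r}, \tag{2}
$$

where $F$ is a single master curve. Both statements follow from a new inequality for Markov jump processes (Theorem 1). It contains neither the barrier heights nor the number of configurations, and it is optimal up to one additive constant.

Sections 4 and 5 contain the proofs. Section 6 gives leading-order estimates for experiments. No new measurements or simulations are reported, and Eqs. (1) and (2) still await a direct test.

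## 2 Introductory remarks

### 2.1 A brief timeline of the anomalous temperature dependence

Nemilov and Tagantsev found that the influence of light on viscosity weakens on heating (see the accounts in [1, 2]). Hisakuni and Tanaka [3] observed the anomaly in As₂S₃ flakes and attributed it to reduced geminate recombination. Fibers in the same group's experiments behaved differently [2, 4]. Raman and microindentation data later showed that the resistance of As₂S₃ to photoplastic flow peaks near 60 °C, about 150 K below $T_g$. This was explained qualitatively by two competing structural trends [1, 2].

On the theoretical side, Fritzsche [5] described the flow as an accumulation of local bond changes. Gueguen *et al.* [6] modelled its power and wavelength dependence with one photon efficiency. Lubchenko and Wolynes [7] calculated how photoexcited centers lower and broaden the barrier distribution. More recently, Bourguignon *et al.* [8] established a time–current superposition for electron-irradiated silicates and stressed that existing theories miss its temperature dependence. To our knowledge, none of these works relates $m_T$ to $m_I$.

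### 2.2 Related ideas in other fields

The variable $\varepsilon$ is a demarcation energy, a notion familiar from annealing kinetics with distributed barriers [9]. Superlinearity is known to accompany thermal quenching in two-center models of photoconductivity [10]. A temperature shift with dose rate is known in rate theories of radiation damage [11]. These precedents for Eq. (2) concern particular kinetic schemes.

For general networks, spanning-tree expansions give the limit $T\to0$ [12], with error constants that count trees. Summation rules [13] and the expression of apparent activation energies through degrees of rate control [14] are exact, but the latter requires the individual barriers. Modern response theory constrains sensitivities by topology, driving force or fluctuations [15–18]. The step taken here is to eliminate the barriers altogether, at finite temperature and for any network.

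## 3 Basic concepts and definitions

### 3.1 Thermal and optical steps

A *region* is a part of the glass with a finite, arbitrarily large set of configurations $x$. These may include excitons, valence alternation pairs and wrong bonds. The region evolves by Markov jumps. A step $\alpha$ leads from $x_\alpha$ to $y_\alpha$, and several steps may join the same pair. Writing $\theta=k_BT$, we distinguish two kinds:

(i) *Thermal steps* have rates $k_\alpha=\nu_\alpha\exp(-E_\alpha/\theta)$. The barriers are arbitrary, and the prefactors satisfy $|\ln(\nu_\alpha/\nu)|\le\delta$.

(ii) *Optical steps* have rates $ra_\alpha$. The $a_\alpha$ out of any configuration sum to at most 1. An optical step may return to its starting configuration.

The parameters $E_\alpha,\nu_\alpha,a_\alpha$ do not depend on $T$ or $r$. Temperature derivatives are taken at fixed *absorbed* rate $r$, so any thermal shift of the absorption edge must be corrected for.

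We assume that every configuration can be reached from every other. There is then a unique stationary distribution $\pi$, and $\langle A\rangle=\sum_x\pi_xA(x)$ is the stationary value of a property $A$. Detailed balance is not required.

### 3.2 Control coefficients and the memory dose

Scale $A$ so that $\max A-\min A\le1$. For the thermal steps, define

$$
s_\alpha=\frac{\partial\langle A\rangle}{\partial\ln k_\alpha},\qquad X=\sum_\alpha|s_\alpha|,\qquad H=-\sum_\alpha\frac{|s_\alpha|}{X}\ln\frac{|s_\alpha|}{X}. \tag{3}
$$

Thus $X$ is the total thermal control over $\langle A\rangle$, and $e^H$ is the effective number of steps that share it. With $M$ thermal steps, $H\le\ln M$.

Let $\Delta(t)$ be the largest total-variation distance, at time $t$, between the distributions evolved from two initial configurations. The *memory dose* is

$$
L=r\int_0^\infty\Delta(t)\,dt .
$$

It measures how many photons the region absorbs before forgetting its initial state. Suppose that, whatever the configuration, a photon resets the region to a fixed distribution with probability at least $p_0$. Then $\Delta(t)\le e^{-p_0rt}$, so $L\le1/p_0$ at all temperatures.

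### 3.3 From a region to the glass

The glass is an ensemble of regions with random parameters. The ensemble average is denoted by $\mathbb E$. We assume common upper bounds $L$, $N$ and $M$ on the memory dose, the number of configurations and the number of thermal steps. Macroscopic properties take the form

$$
Q=\mathbb E\,[\,w\langle A\rangle\,], \tag{4}
$$

where the weight $w$ is integrable and, like the ensemble, independent of $T$ and $r$. The stationary photodarkening and the fraction of homonuclear bonds are examples.

The viscosity can also be brought to this form. Let step $\alpha$ add a plastic strain $d_\alpha$. Far below $T_g$ there is no steady dark flow, which we express by requiring $d_\alpha=g(y_\alpha)-g(x_\alpha)$ on thermal steps, for some function $g$. The mean rate of change of $g$ vanishes in a stationary state. Subtracting it from the strain rate leaves

$$
\dot\gamma=r\langle\Gamma\rangle,\qquad \Gamma(x)=\sum_{\text{optical }\alpha\text{ from }x}a_\alpha\,[\,d_\alpha-g(y_\alpha)+g(x)\,].
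$$

We take $\Gamma$ to be uniformly bounded, with range at most $\Gamma_*$, and put $A=\Gamma/\Gamma_*$. A stress $\sigma$ may alter the ensemble of barriers and optical coefficients in any way. The viscosity $\eta=\sigma/\mathbb E\dot\gamma$ then obeys

$$
1/\eta=rQ, \tag{5}
$$

with $w=\Gamma_*/\sigma$.

The zero-stress viscosity is covered as well. Suppose that the unstressed glass does not flow, and that a small stress multiplies the ensemble density by $1+\sigma v+o(\sigma)$, the remainder being understood in the mean. This holds when the stress shifts smoothly distributed parameters. Differentiating at $\sigma=0$ gives Eq. (5) with $w=\Gamma_*v$.

## 4 A general perspective on heat and light: two stimuli or one?

### 4.1 The temperature–intensity inequality

The operator

$$
\mathcal D=T\frac{\partial}{\partial T}+\Lambda\,r\frac{\partial}{\partial r}
$$

is the derivative with respect to $\ln T$ along a line of constant $\varepsilon$. The following theorem bounds the variation of any stationary property along such a line.

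**Theorem 1.** *For every region of Section 3.1 and every property $A$ of range at most 1,*

$$
|\mathcal D\langle A\rangle|\le X\Big[\delta+1+H+\ln\Big(1+\frac{1+L}{X}\Big)\Big]. \tag{6}
$$

The right side is zero when $X=0$. Each of the two terms in $\mathcal D\langle A\rangle$ can separately be as large as $\Lambda X$, and $\Lambda$ is about 30 in practice. The bracket contains only logarithms and no $\Lambda$.

### 4.2 Proof: balance of fluxes across level sets

**Step 1: elimination of the barriers.** Measure time in units of $1/r$. The thermal rates become $\kappa_\alpha=k_\alpha/r$, and $\pi$ depends on $T$ and $r$ only through them. With $\delta_\alpha=\ln(\nu_\alpha/\nu)$,

$$
T\partial_T\ln\kappa_\alpha=E_\alpha/\theta=\Lambda+\delta_\alpha-\ln\kappa_\alpha,\qquad r\partial_r\ln\kappa_\alpha=-1 .
$$

Therefore

$$
r\partial_r\langle A\rangle=-\sum_\alpha s_\alpha,\qquad \mathcal D\langle A\rangle=\sum_\alpha s_\alpha\delta_\alpha-R,\qquad R=\sum_\alpha s_\alpha\ln\kappa_\alpha . \tag{7}
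$$

Here and below, sums over $\alpha$ run over thermal steps. Since $|\sum s_\alpha\delta_\alpha|\le\delta X$, Eq. (6) follows from

$$
|R|\le\sum_\alpha|s_\alpha|\ln\frac{e\,(1+L+X)}{|s_\alpha|}. \tag{8}
$$

Replacing $A$ by $-A$ reverses the sign of $R$ and preserves the right side. It therefore suffices to bound $R$ from above.

**Step 2: the response formula.** Let $\mathcal G=\mathcal G_{\rm th}+\mathcal G_{\rm opt}$ be the generator in these time units, and put

$$
h=\int_0^\infty\big(e^{\tau\mathcal G}A-\langle A\rangle\big)\,d\tau .
$$

Then $-\mathcal Gh=A-\langle A\rangle$ and $\max h-\min h\le L$. Varying the equation $\pi\mathcal G=0$ gives $d\langle A\rangle=\pi(d\mathcal G)h$, the classical perturbation formula [19]. Hence

$$
s_\alpha=j_\alpha\,[\,h(y_\alpha)-h(x_\alpha)\,],\qquad j_\alpha=\pi_{x_\alpha}\kappa_\alpha, \tag{9}
$$

where $j_\alpha$ is the stationary flux through the step. Let $u_x$ be the sum of $s_\alpha$ over thermal steps leaving $x$. Since $\ln\kappa_\alpha=\ln j_\alpha-\ln\pi_{x_\alpha}$,

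$$
R=\sum_xu_x\ln\frac1{\pi_x}+\sum_\alpha s_\alpha\ln j_\alpha . \tag{10}
$$

We bound the first sum using the steps with $s_\alpha>0$, and the second using those with $s_\alpha<0$.

**Step 3: the population term.** By Eq. (9),

$$
u_x=\pi_x(\mathcal G_{\rm th}h)(x)=-\pi_x\big[A(x)-\langle A\rangle+(\mathcal G_{\rm opt}h)(x)\big]\le(1+L)\,\pi_x .
$$

Introduce

$$
\psi(u)=u\ln\Big(1+\frac{1+L}{u}\Big).
$$

This function is increasing and concave with $\psi(0)=0$, and so it is subadditive. Terms of the first sum with $u_x\le0$ are non-positive. For $u_x>0$, the bound just obtained gives $u_x\ln(1/\pi_x)\le\psi(u_x)$. Moreover, $u_x$ is at most the sum of the positive $s_\alpha$ leaving $x$. Consequently,

$$
\sum_xu_x\ln\frac1{\pi_x}\le\sum_{s_\alpha>0}\psi(s_\alpha)\le\sum_{s_\alpha>0}s_\alpha\ln\frac{1+L+X}{s_\alpha}. \tag{11}
$$

**Step 4: the flux term.** For each level $z$ between $\min h$ and $\max h$, consider the set of configurations with $h>z$. Let $S_+(z)$ and $S_-(z)$ be the thermal steps entering and leaving this set. Let $J_+(z)$ and $J_-(z)$ be their total fluxes.

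A step belongs to $S_+$ or $S_-$, according to the sign of $s_\alpha$, for an interval of $z$ of length $|h(y_\alpha)-h(x_\alpha)|$. Equation (9) therefore gives

$$
\sum_\alpha s_\alpha\ln j_\alpha=\int\Big[\sum_{S_+}j_\alpha\ln j_\alpha-\sum_{S_-}j_\alpha\ln j_\alpha\Big]dz,\qquad \int J_-\,dz=X_-, \tag{12}
$$

where $X_-=\sum_{s_\alpha<0}|s_\alpha|$.

In a stationary state, the total flux into any set equals the total flux out of it. The optical steps together carry a flux of at most 1. Thus $J_+\le1+J_-$, however fast the thermal steps are, and

$$
\sum_{S_+}j_\alpha\ln j_\alpha\le J_+\ln J_+\le(1+J_-)\ln(1+J_-).
$$

If $X_-=0$, this already shows that the flux term is non-positive. Otherwise, put $q_\alpha=|s_\alpha|/X_-$ for the steps with $s_\alpha<0$. These numbers sum to at most 1 over $S_-$, so Gibbs' inequality gives

$$
-\sum_{S_-}j_\alpha\ln j_\alpha\le-J_-\ln J_-+\sum_{S_-}j_\alpha\ln\frac1{q_\alpha}.
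$$

Adding the last two bounds and using $\ln(1+J_-)\le J_-$, we find that the integrand in Eq. (12) is at most

$$
J_-+J_-\ln\Big(1+\frac1{J_-}\Big)+\sum_{S_-}j_\alpha\ln\frac1{q_\alpha}.
$$

The middle term is concave in $J_-$, and the range of $z$ has length at most $L$. By Jensen's inequality, its integral is at most $X_-\ln(1+L/X_-)$. The other two terms integrate to $X_-$ and $\sum_{s_\alpha<0}|s_\alpha|\ln(1/q_\alpha)$. Altogether,

$$
\sum_\alpha s_\alpha\ln j_\alpha\le\sum_{s_\alpha<0}|s_\alpha|\ln\frac{e\,(L+X_-)}{|s_\alpha|}. \tag{13}
$$

Equations (10), (11) and (13) give Eq. (8). ∎

### 4.3 The bound is optimal up to an additive constant

Take two configurations, an optical step $0\to1$ with coefficient $a$, and any number of thermal steps $1\to0$. Let $\delta_\alpha=\delta$ and $K=\sum\kappa_\alpha$, and let $A$ be the occupation of configuration 1. Then

$$
\langle A\rangle=\frac{a}{a+K},\qquad s_\alpha=-\frac{a\kappa_\alpha}{(a+K)^2},\qquad L=\frac1{a+K}.
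$$

Substitution in Eq. (7) gives

$$
-\mathcal D\langle A\rangle=X\Big[\delta+H+\ln\frac LX-\ln\Big(1+\frac Ka\Big)\Big].
$$

As $a\to0$ and $K/a\to0$, this bracket differs from that of Eq. (6) by an amount tending to 1. The shares $|s_\alpha|/X=\kappa_\alpha/K$ are arbitrary. Hence none of the coefficients of $\delta$, $H$, $\ln L$ or $\ln(1/X)$ in Theorem 1 can be reduced.

## 5 Unified perspective on the photoviscous effect

### 5.1 Anomalous temperature dependence and superlinear intensity dependence

For the ensemble of Section 3.3, define

$$
Q_*=\mathbb E|w|,\qquad \mathcal X=\mathbb E[\,|w|X\,],\qquad \bar H=\mathbb E[\,|w|XH\,]/\mathcal X\le\ln M,
$$

$$
\Lambda_0=\delta+1+\bar H+\ln\Big[1+\frac{(1+L)Q_*}{\mathcal X}\Big]. \tag{14}
$$

**Theorem 2.** *Every property of the form (4) satisfies $|\mathcal DQ|\le\mathcal X\Lambda_0$. In particular, for a finite positive viscosity and $\chi=\mathcal X/Q$,*

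$$
\big|\,m_T-\Lambda(m_I-1)\,\big|\le\chi\Lambda_0 . \tag{15}
$$

*Moreover, $\chi\ge|m_I-1|$, with equality when all the products $ws_\alpha$ have the same sign.*

*Proof.* We have $|s_\alpha|\le1/4$ by Eq. (18) below. Together with Eqs. (6) and (7), this bounds both derivatives of $\langle A\rangle$ uniformly over the ensemble, locally in $T$ and $r$. We may therefore differentiate under $\mathbb E$.

Multiply Eq. (6) by $|w|$ and average. Concavity of $\psi$ gives $\mathbb E[|w|\psi(X)]\le Q_*\psi(\mathcal X/Q_*)$, which proves the first statement. By Eq. (5), $m_T=-T\partial_T\ln Q$ and $m_I-1=r\partial_r\ln Q$, and Eq. (15) follows. The last statement follows from $r\partial_rQ=-\mathbb E[w\sum s_\alpha]$. ∎

For $\Lambda>0$ there are three immediate consequences.

(i) An anomaly with $m_T>\chi\Lambda_0$ forces $m_I>1$. A normal dependence with $m_T<-\chi\Lambda_0$ forces $m_I<1$.

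(ii) If the thermal steps all hinder the flow, or all assist it, and $m_I\ne1$, then

$$
\Lambda-\Lambda_0\le\frac{m_T}{m_I-1}\le\Lambda+\Lambda_0 .
$$

(iii) At a maximum of $\eta(T)$, the fluidity is nearly linear in intensity: $|m_I-1|\le\chi\Lambda_0/\Lambda$.

As an illustration, take $\delta=1$, ten controlling steps, $L=10$ and $\mathcal X/Q_*=0.05$. Then $\Lambda_0\approx10$, and for $\Lambda=30$ the ratio in (ii) lies between 20 and 40.

### 5.2 Structural disorder and the master curve

In a glass the barriers are broadly distributed. We now show that this makes the remainder small, even when the thermal steps act in opposite directions.

Let the thermal steps derive from an energy landscape, $E_\alpha=B_\alpha-U_{x_\alpha}$, with well energies $U$ and saddle energies $B$. Each saddle is crossed by one step or by a pair of opposite steps. There are at most $n$ such energies in a region.

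We express broad disorder as follows. When regions are sampled with probability proportional to $|w|$, each of these energies has a probability density at most $\rho$, conditionally on all the other parameters. Put $c=2Nn\rho$.

**Theorem 3.** *Under these assumptions, $\mathcal X\le Q_*c\theta$. If the bound $L$ holds for all $T$ and $r$, there is a continuous function $F$ such that*

$$
|Q(T,r)-F(\varepsilon)|\le Q_*c\theta\Big[\delta+2+\ln M+\ln\Big(1+\frac{1+L}{c\theta}\Big)\Big]. \tag{16}
$$

*At fixed $\varepsilon>0$, the error is therefore $O(\Lambda^{-1}\ln\Lambda)$.*

*Proof.* The Markov chain tree theorem [12] states that $\pi_x$ is proportional to the total weight of the spanning trees directed towards $x$. The weight of a tree is the product of its rates. Normalize these weights to a probability distribution on rooted trees. Then $\langle A\rangle$ is the mean of $A$ at the root.

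Let $p_\alpha$ be the probability that the tree contains $\alpha$. Differentiation gives

$$
s_\alpha=p_\alpha(1-p_\alpha)\big(A_{\rm with}-A_{\rm without}\big), \tag{17}
$$

where the last two quantities are the conditional means of $A$ at the root, with and without $\alpha$ in the tree. Hence

$$
|s_\alpha|\le p_\alpha(1-p_\alpha)\le\tfrac14 . \tag{18}
$$

Draw two trees independently. The sum $\sum p_\alpha(1-p_\alpha)$ is the mean number of thermal steps present in the first and absent from the second. Thus $X$ is at most $N$ times the probability that their thermal parts differ.

The thermal part of a tree is determined by which saddles it crosses and which wells it leaves thermally. Indeed, the saddles specify an undirected forest. Each component of this forest has exactly one well without an outgoing thermal step, and all steps in the component point towards that well.

Let $P_i$ be the probability that saddle $i$ is crossed, or that well $i$ is left thermally. A union bound gives

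$$
X\le2N\sum_iP_i(1-P_i).
$$

The corresponding energy $Z_i$ enters the weight of a tree as one factor $\exp(\mp Z_i/\theta)$ when this event occurs, and not at all otherwise. So $P_i$ is a Fermi function of $Z_i$ of width $\theta$, or is identically 0 or 1. In either case,

$$
\int P_i(1-P_i)\,dZ_i\le\theta .
$$

Averaging over the disorder gives $\mathcal X/Q_*\le2Nn\rho\theta$. (This argument is a finite-temperature version of the isolation lemma [20].)

Along a line of constant $\varepsilon$ we have $\mathcal D=\theta\,d/d\theta$. Since $\psi$ is increasing, Theorem 2 yields

$$
\Big|\frac{dQ}{d\theta}\Big|\le Q_*c\Big[\delta+1+\ln M+\ln\Big(1+\frac{1+L}{c\theta}\Big)\Big].
$$

The right side is integrable at $\theta=0$ and independent of $\varepsilon$. Thus $Q$ converges uniformly to a continuous limit $F(\varepsilon)$. Finally, for $b>0$,

$$
\int_0^\theta\ln(1+b/t)\,dt\le\theta\,[\,1+\ln(1+b/\theta)\,],
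$$

which gives Eq. (16). ∎

The constant $c$ is crude. It establishes the order of the error, and Eq. (15) should be used for numerical estimates.

Where $F(\varepsilon)>0$, the two theorems give $\chi\Lambda_0=O(\Lambda^{-1}\ln\Lambda)$. This restricts the possible explanations of the anomaly. A mechanism that changes only the efficiency of each separate photon, such as a temperature-dependent geminate yield, has $m_I=1$. Its entire anomaly must then fit within the remainder. That is possible for sharply defined barriers or very unequal prefactors. In the disordered limit of Theorem 3, however, a finite anomaly requires a superlinear response.

### 5.3 An exactly solvable case: origin of the viscosity maximum

Consider regions with an intact configuration 0 and a defect configuration 1. Every absorbed photon leaves the region in 1. The defect heals thermally, with prefactor $\nu$ and barrier $E$. Then $L\le1$, and the defect occupation is

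$$
f=\big[1+e^{(\varepsilon-E)/\theta}\big]^{-1}.
$$

In one population, strain is produced only when a photon finds an existing defect, so healing hinders the flow. In a second, strain is produced only when a defect is created, so healing assists it. Let $\mu_-(E)$ and $\mu_+(E)$ be their integrable, weighted barrier densities. Then

$$
Q=\int_0^\infty[\mu_-f+\mu_+(1-f)]\,dE,\qquad F(\varepsilon)=\int_\varepsilon^\infty\mu_-\,dE+\int_0^\varepsilon\mu_+\,dE .
$$

For continuous densities, $F'=\mu_+-\mu_-$. The limiting viscosity therefore peaks where $\mu_+$ overtakes $\mu_-$. No dark flow and no thermal change in the ensemble is needed to produce the maximum.

Now take $\mu_+=0$, $\mu_-=(Q_0/W)e^{-E/W}$ and $\zeta=\theta/W<1$. Extending the integral to negative $E$ adds at most $Q_0(r/\nu)\zeta/(1-\zeta)$. Neglecting this term,

$$
\frac1\eta=rQ_0\,\frac{\pi\zeta}{\sin\pi\zeta}\Big(\frac r\nu\Big)^{\zeta},\qquad m_I=1+\zeta,\qquad m_T=\Lambda\zeta-(1-\pi\zeta\cot\pi\zeta). \tag{19}
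$$

For $\zeta=0.05$ at 300 K and $\Lambda=30$, the leading term of $m_T$ is 1.5 and the remainder is 0.008. The viscosity triples between 80 and 300 K, yet the fluidity per photon at 300 K changes by only 12% per decade of intensity. A pronounced anomaly can thus coexist with an intensity dependence that looks linear.

### 5.4 Interacting regions and finite exposures

*Interactions.* Interactions within a region are already unrestricted. Interactions between regions can be included at the mean-field level. Let the barriers and optical coefficients depend smoothly on averages $b_i=\mathbb E\langle C_i\rangle$ of bounded properties, such as the defect density. The stationary state then solves $b=\mathcal B(T,r,b)$.

On a branch where $1-\partial_b\mathcal B$ is invertible, set

$$
\lambda=(\partial_bQ)(1-\partial_b\mathcal B)^{-1}.
$$

By implicit differentiation, the full derivative of $Q$ with respect to $T$ or $r$ equals the derivative of $Q+\lambda\cdot\mathcal B$ at fixed $b$ and $\lambda$. Hence Eq. (15) remains valid, with $\mathcal X$ and $\Lambda_0$ evaluated for $wA+\sum_i\lambda_iC_i$, rewritten as a weight times a property of unit range. This includes feedback in which photoinduced defects lower the barriers.

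*Finite exposures.* Prepare the region in a distribution $\pi_0$ independent of $T$ and $r$. Average $A$ over exposures whose dose $rt$ is exponentially distributed with mean $D$. The result is $\pi_0(1-D\mathcal G)^{-1}A$, the normalized Laplace transform of the kinetic curve.

This is also the stationary average in a network with extra optical steps that reset the region to $\pi_0$ at rate $r/D$. That network is irreducible on the configurations accessible from $\pi_0$. It has optical rate $r(1+1/D)$ and memory dose at most $1+D$. The theorems therefore apply to these transforms, at fixed $D$, with no separate assumption on the memory dose. Irreversible photoinduced changes are included in this way.

## 6 Consequences for photoplastic effects and changes of the phase state

The estimates below use the leading-order law (2). We assume $\nu=10^{13}$ s⁻¹ and $r$ between $10^{-2}$ and $10^{2}$ s⁻¹, so that $\Lambda$ lies between 25 and 35. For orientation, 20 W cm⁻² of red light, an absorption coefficient of 1 cm⁻¹ and a region of 1 nm³ give $r\approx0.06$ s⁻¹.

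### 6.1 The viscosity maximum of As₂S₃

Suppose that $F$ is positive on a closed interval of positive energies and has a unique interior minimum there, at $\varepsilon_*$. The uniform convergence in Eq. (16) implies that the viscosity maximum in this window satisfies

$$
k_BT_{\max}\Lambda\to\varepsilon_*,\qquad r\,\eta_{\max}\to1/F(\varepsilon_*)\qquad(\Lambda\to\infty).
$$

The reported maximum near 60 °C [1] corresponds to $\varepsilon_*\approx0.7$–$1.0$ eV. Three predictions follow:

(i) A tenfold increase in intensity should move the maximum *upwards* by about 24–33 K and reduce its height tenfold.

(ii) The fluidity should be superlinear in intensity below the maximum and sublinear above it.

(iii) Plots of $r\eta$ against $T\ln(\nu/r)$ should collapse onto one curve. For $\Lambda=30$, warming from 20 to 60 °C changes $r\eta$ as much as a sixtyfold reduction in intensity does.

Likewise, flakes and fibers with opposite signs of $m_T$ should have opposite signs of $m_I-1$.

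We know of no chalcogenide data that determine both slopes accurately enough to test Eq. (1). The electron-irradiation data on silica [8] do not confirm it. They give an exponent near 0.87, for which Eq. (1) suggests $m_T\approx-4$, whereas little temperature dependence was seen below 500 K. By Theorem 2, either the remainder is large in that system or one of our hypotheses fails there, for example the proportionality of the excitation rate to the current.

### 6.2 When is beam heating negligible?

An effect is commonly called athermal when the heated spot remains well below $T_g$. Equation (2) gives a stricter criterion for interpreting its intensity dependence. If the temperature rise $\Delta T$ is proportional to $r$, then

$$
\frac{d\varepsilon}{d\ln r}=\theta\Big(\frac{\Lambda\,\Delta T}{T}-1\Big).
$$

Heating reverses the effect of intensity on $\varepsilon$ once $\Delta T$ exceeds $T/\Lambda$. For the values above, this is only about 10 K.

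In the reversible photocrystallization of Benekou *et al.* [21], the crystallizing beam heated the glass by 60–150 K, and the amorphizing beam was ten times weaker [1]. For any $\Lambda$ above about 13, the stronger beam then has the *larger* $\varepsilon$. If the law applies to that transformation, cooling the sample under the strong beam should favor re-amorphization.

## 7 Summary and perspectives

We have proved that the responses of an illuminated glass to temperature and to intensity are tied by a general inequality, optimal up to an additive constant. For the viscosity it gives $m_T\simeq\Lambda(m_I-1)$. With broad disorder, the fluidity per photon and other stationary photoinduced properties become functions of the single variable $k_BT\ln(\nu/r)$. The common temperature signature emphasized in [1] thereby becomes a quantitative, testable relation that does not depend on a particular atomic rearrangement.

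The limits of the result should be kept in mind. It assumes Markov kinetics, optical rates proportional to the absorbed intensity and, for the viscosity, no dark flow. It therefore does not describe the measurements of Nemilov and Tagantsev on glasses that already flow in the dark. Interactions between regions are treated only at the mean-field level. The shape of $F$ remains a property of the material, to be measured or calculated. A creep experiment on one As₂S₃ specimen, at a few intensities on either side of 60 °C, would decide whether the law holds.
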